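\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate, url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\topes}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tj}{\operatorname{tj}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Lines spanned by rational points]{On the number of lines spanned by rational points of bounded height}
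\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spanned lines, Beck's theorem, Dirac's conjecture, topes, heights}
\subjclass[2020]{52C10, 52C35, 05B35}

\begin{document}


\begin{abstract}
    Erd\H{o}s proposed that $n$ points in the real plane, at most $n-k$ of them
    collinear, span at least $(1/6-o(1))kn$ lines. We disprove this. The $n$
    rational points of smallest height in the projective plane have
    $O(n^{2/3})$ points on each line, and they span $(\lambda+o(1))n^2$ lines,
    where $\lambda=9\zeta(3)/(8\pi^2)=0.1370\ldots$. We obtain this count by
    summing over the topes of the dual arrangement. Moreover, we prove that in
    every infinite sequence of points which is not eventually collinear, the
    $n$th point is joined to its predecessors by more than $n/2$ lines for
    infinitely many $n$. Our example comes within half a percent of this bound.
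\end{abstract}

\maketitle

\section{Introduction}

Beck~\cite{Beck} and Szemer\'edi and Trotter~\cite{ST} proved a conjecture of
Erd\H{o}s: there is a constant $\gamma>0$ such that $n$ points in the real
plane, with at most $n-k$ on any line, span at least $\gamma kn$ lines. Payne
and Wood~\cite{PW} showed that $\gamma=1/98$ is admissible, and de
Zeeuw~\cite{deZeeuw} reached $1/9$ by means of Langer's
inequality~\cite{Langer}; see~\cite{dBP, KL} for recent work on that
inequality. In the other direction, finite subgroups of cubic curves have at
most three points on a line and span $n^2/6+O(n)$ lines~\cite{BGS}, so
$\gamma\leq 1/6$. In 1984 Erd\H{o}s~\cite{Erdos} suggested that these examples
are asymptotically extremal. We know of no earlier family that improves on them.

We show that they are not extremal. Our count is related to the observation of
K\"uhne and Maglione~\cite{KM} that the coarse flag polynomial of an oriented
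matroid is, at $Y=1$, a sum of contributions from its topes, each of which is
smallest when the tope is simplicial. In rank $3$ this writes the number of
spanned lines as a sum over the topes of the dual arrangement. For cubic curves
almost every summand is already minimal, so an improvement must have fewer
topes while remaining close to simplicial. The rational points of bounded height
have both properties.

\subsection{Spanned lines and topes}

Let $P$ be a set of $n$ points in the real projective plane $\PP^2(\R)$. A line
is \emph{spanned} by $P$ if it contains at least two points of $P$, and the
\emph{degree} $\deg_P(p)$ of $p\in P$ is the number of spanned lines through
$p$. We write $c(P)$ for the number of spanned lines and set
\[
    s(P)=\sum_{p\in P}\deg_P(p), \qquad f(P)=s(P)-c(P)+1 .
\]
Suppose $P$ is not collinear. The lines dual to the points of $P$ cut the dual
plane into $f(P)$ polygons, which we call \emph{topes}. Let $\topes(P)$ be the
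set of topes, and let $\sigma(\tau)\geq 3$ be the number of sides of $\tau$.
Then
\begin{equation}\label{eqn:tope-sum}
    c(P)=1+\frac12\sum_{\tau\in\topes(P)}\bigl(\sigma(\tau)-2\bigr);
\end{equation}
see Section~\ref{sec:prelim}. The examples on cubic curves have $n^2/3+O(n)$
topes, almost all of them triangles.

The statement suggested by Erd\H{o}s reads as follows; see also the commentary
on Problem~211 in~\cite{Bloom}. He cautioned that it might be too optimistic.

\begin{conj}[Erd\H{o}s]\label{conj:Erdos}
    If at most $n-k$ points of an $n$-element set $P\subset\R^2$ are collinear,
    then $c(P)\geq (1/6-o(1))kn$.
\end{conj}

\begin{defn}
    The \emph{height} of $p\in\PP^2(\Q)$ is the Euclidean length $h(p)=|u|$ of a
    primitive vector $u\in\Z^3$ representing $p$. List the points of $\PP^2(\Q)$
    as $q_1,q_2,\dots$ in order of nondecreasing height, breaking ties
    arbitrarily. The \emph{height configuration} of size $n$ is
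    $Q_n=\{q_1,\dots,q_n\}$.
\end{defn}

\subsection{Main results}

Throughout, we set
\[
    \lambda=\frac{9\,\zeta(3)}{8\pi^2}=0.13701\ldots .
\]

\begin{thm}\label{thm:main}
    Every line contains $O(n^{2/3})$ points of $Q_n$, and
    \[
        c(Q_n)=(\lambda+o(1))\,n^2 .
    \]
    Moreover,
    \[
        f(Q_n)=\Bigl(\frac{11\lambda}{6}+o(1)\Bigr)n^2, \qquad
        s(Q_n)=\Bigl(\frac{17\lambda}{6}+o(1)\Bigr)n^2,
    \]
    and both $\deg_{Q_n}(q_n)$ and the largest degree in $Q_n$ are
    $(11\lambda/3+o(1))n$.
\end{thm}

Thus $Q_n$ has about $0.2512\,n^2$ topes, and a tope has on average
$34/11+o(1)$ sides. The saving in the number of topes outweighs the failure to
be simplicial.

\begin{cor}\label{cor:Erdos}
    Conjecture~\ref{conj:Erdos} is false. For every sufficiently large $n$ there
    are an integer $k=n-O(n^{2/3})$ and a set of $n$ points in $\Q^2$, with at
    most $n-k$ on any line, that spans fewer than $0.138\,kn$ lines.
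\end{cor}

The same sets violate the bound of Conjecture~\ref{conj:Erdos} as soon as
$k\geq 0.823\,n$, whereas the bound is valid for $k\leq 2n/3$; see
Proposition~\ref{prop:range}.

Dirac's conjecture~\cite{Dirac}, \cite[Sec.~7.3]{BMP} asserts that every
noncollinear set of $n$ points in the real plane has a point of degree at least
$n/2-O(1)$. The largest degree in $Q_n$ is about $0.5024\,n$, so the height
configurations narrowly satisfy it. Our second theorem shows that no
configuration grown by adding one point at a time can stay below $n/2$.

\begin{thm}\label{thm:sequence}
    Let $p_1,p_2,\dots$ be distinct points of $\PP^2(\C)$, and let $d_n$ be the
    number of lines joining $p_n$ to $p_1,\dots,p_{n-1}$. Then either all but
    finitely many of the points are collinear, or $d_n>n/2$ for infinitely
    many~$n$.
\end{thm}

Combined with~\eqref{eqn:tope-sum}, this limits how far
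Theorem~\ref{thm:main} can be improved by constructions of the same kind.

\begin{cor}\label{cor:regular}
    Suppose the points in Theorem~\ref{thm:sequence} are real, no line contains
    all but finitely many of them, and $d_n/n$ converges. Then
    $P_n=\{p_1,\dots,p_n\}$ satisfies
    \[
        f(P_n)\geq (1/4-o(1))\,n^2, \qquad c(P_n)\geq (1/8-o(1))\,n^2 .
    \]
\end{cor}

\subsection{Further questions and conjectures}

We do not determine the best asymptotic constant in the theorem of Beck and
Szemer\'edi--Trotter. By Corollary~\ref{cor:Erdos} and~\cite{deZeeuw}, it lies
between $1/9$ and $\lambda$. Corollary~\ref{cor:regular} suggests the following.

\begin{conj}\label{conj:quarter}
    If $P\subset\PP^2(\R)$ has $n$ points, with $o(n)$ on each line, then
    $f(P)\geq(1/4-o(1))n^2$, and hence $c(P)\geq(1/8-o(1))n^2$.
\end{conj}

Dirac's conjecture implies Conjecture~\ref{conj:quarter}: repeatedly delete a
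point of largest degree and apply Lemma~\ref{lem:insertion}. On the other hand,
the average degree in $Q_n$ is only about $0.3882\,n$. Therefore a bound on the
average degree, which is how Han~\cite{Han} found a point of degree at least
$n/3$, cannot prove Dirac's conjecture, even for sets with $o(n)$ points on each
line.

\begin{quest}
    Do the points of bounded height over some real number field, for instance
    $\Q(\sqrt5)$, give a constant smaller than $\lambda$?
\end{quest}

\subsection{Other invariants}

Let $M_n$ be the matroid of $Q_n$. In the notation of~\cite{KM},
Theorem~\ref{thm:main} gives
\[
    \lim_{n\to\infty}\frac{\mathcal{N}_{M_n}(1,T)}{\pi_{M_n}(1)}
    =1+\frac{46}{11}\,T+T^2 ,
\]
while simplicial matroids of rank $3$ have the value $1+4T+T^2$. In particular,
at least $10/11-o(1)$ of the topes are triangles. The log Chern slope of the
dual arrangement is $(9-5n+3s-4c)/(3-2n+s-c)$, and it tends to $27/11$. The
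possible slopes of arrangements defined over $\Q$ are discussed in~\cite{EFU}.

The sets $Q_n$ are classical objects. Their size is a case of Schanuel's
theorem~\cite{Schanuel}, sublattices of bounded height were counted by
Schmidt~\cite{Schmidt}, and lattice points in balls have been used to construct
many point--hyperplane incidences~\cite{BCV}. Our contribution is the count of
the lines they span and its consequence for Conjecture~\ref{conj:Erdos}.

\subsection{Structure of the article}

Section~\ref{sec:prelim} collects the facts we need about topes and lattice
points. In Section~\ref{sec:height} we compute the degree of every point of
$Q_n$. Theorem~\ref{thm:main} and Corollary~\ref{cor:Erdos} are proved in
Section~\ref{sec:counting}, and Theorem~\ref{thm:sequence} and
Corollary~\ref{cor:regular} in Section~\ref{sec:sequences}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topes}

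Let $P\subset\PP^2(\R)$ be finite and not collinear. The dual arrangement
decomposes the projective plane into cells. Its vertices correspond to the
spanned lines. The line dual to $p$ carries $\deg_P(p)$ vertices and the same
number of edges. So there are $c(P)$ vertices and $s(P)$ edges, and by Euler's
formula there are $f(P)$ topes. Each edge lies on two topes, whence
\begin{equation}\label{eqn:flags}
    \sum_{\tau\in\topes(P)}\sigma(\tau)=2s(P).
\end{equation}
This proves~\eqref{eqn:tope-sum}. Since every tope has at least three sides, we
obtain
\begin{equation}\label{eqn:Melchior}
    c(P)-1\geq \tfrac12 f(P), \qquad\text{equivalently}\qquad 3(c(P)-1)\geq s(P).
\end{equation}
This is Melchior's inequality~\cite{Melchior}; compare~\cite[Cor.~1.3]{KM}.

Each of our topes corresponds to an antipodal pair of topes of the oriented
matroid of $P$. The barycentric subdivision of the boundary of $\tau$ has
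$h$-polynomial $1+(2\sigma(\tau)-2)T+T^2$, so~\eqref{eqn:tope-sum} is a form of
the rank $3$ case of~\cite[Prop.~4.3]{KM}.

The definitions of $c$, $s$ and $f$ make sense for every finite subset of
$\PP^2(\C)$. The next lemma is the usual deletion--restriction count of topes.

\begin{lem}\label{lem:insertion}
    Let $p_1,\dots,p_n\in\PP^2(\C)$ be distinct, let $P_i=\{p_1,\dots,p_i\}$, and
    let $d_i=\deg_{P_i}(p_i)$. Then $f(P_n)=1+d_1+\dots+d_n$.
\end{lem}

\begin{proof}
    We have $f(P_1)=1$ and $d_1=0$. Consider a line through $p_i$ that is spanned
    by $P_i$. If it is spanned by $P_{i-1}$, then adding $p_i$ contributes $1$ to
    $s$ and $0$ to $c$. Otherwise it contributes $2$ to $s$ and $1$ to $c$. In
    both cases $s-c$ grows by $1$.
\end{proof}

\subsection{Lattice points}

We use two standard estimates. A nonzero vector of a lattice is \emph{primitive}
if it is not $g$ times a lattice vector for any integer $g\geq2$.

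\begin{lem}\label{lem:convex}
    Let $K\subset\R^3$ be a convex subset of the ball of radius $H\geq1$ about
    the origin, and let $N$ be a positive integer. Every coset of $N\Z^3$ has
    $\vol(K)/N^3+O_N(H^2)$ points in $K$, uniformly in $K$.
\end{lem}

\begin{proof}
    Tile $\R^3$ by cubes of side $N$ centered at the points of the coset. The
    cubes meeting the boundary of $K$ lie within distance $\sqrt3N$ of it. By
    convexity this neighborhood has volume $O_N(H^2)$.
\end{proof}

\begin{lem}\label{lem:planar}
    A planar lattice of covolume $\Delta$ has at most $2+4\pi t^2/\Delta$
    primitive vectors of length at most $t$.
\end{lem}

\begin{proof}
    If these vectors are collinear, there are at most two. Otherwise the lattice
    has two independent vectors of length at most $t$, so every point of the plane
    is within distance $t$ of the lattice. The Voronoi cells of the vectors in
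    question then lie in a disc of radius $2t$, and each has area $\Delta$.
\end{proof}

\section{Points of bounded height}\label{sec:height}

For $H\geq1$ let $Q(H)=\{p\in\PP^2(\Q) : h(p)\leq H\}$, and set
$\kappa=2\pi/(3\zeta(3))$.

\begin{lem}\label{lem:size}
    We have $|Q(H)|=\kappa H^3+O(H^2)$, and every line contains $O(H^2)$ points
    of $Q(H)$.
\end{lem}

\begin{proof}
    By Lemma~\ref{lem:convex}, a ball of radius $t\geq1$ about the origin contains
    $\frac{4\pi}{3}t^3+O(t^2)$ nonzero vectors of $\Z^3$. M\"obius inversion gives
    \[
        2\,|Q(H)|=\sum_{g\leq H}\mu(g)\left(\frac{4\pi H^3}{3g^3}
        +O\Bigl(\frac{H^2}{g^2}\Bigr)\right)=\frac{4\pi H^3}{3\zeta(3)}+O(H^2).
    \]
    A plane through the origin projects injectively to one of the coordinate
    planes, so it contains at most $(2H+1)^2$ vectors of $\Z^3$ of length at
    most $H$.
\end{proof}

Fix $p\in Q(H)$, represented by a primitive vector $u$. Let $v\mapsto\bar v$ be
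the orthogonal projection onto $u^\perp$, and let $\Gamma\cong\Z^3/\Z u$ be the
image of $\Z^3$. This is a planar lattice of covolume $1/|u|$. Define the convex
set
\[
    K=\left\{v\in\R^3 : |v|\leq H,\ \ -\tfrac12|u|^2<u\cdot v\leq\tfrac12|u|^2\right\}.
\]
Every $w\in\Gamma$ has exactly one preimage $v\in\Z^3$ with
$-\frac12|u|^2<u\cdot v\leq\frac12|u|^2$, and it is a shortest preimage of $w$.
We call it the \emph{reduced lift} of $w$.

\begin{lem}\label{lem:lifts}
    The number of $v\in K\cap\Z^3$ such that $\bar v$ is primitive in $\Gamma$ is
    $2\deg_{Q(H)}(p)$.
\end{lem}

\begin{proof}
    The rational lines through $p$ correspond to the pairs $\pm w$ of primitive
    vectors of $\Gamma$. Let $w$ be primitive, with reduced lift $v$. It suffices
    to show that the line of $w$ contains a second point of $Q(H)$ if and only if
    $|v|\leq H$.

    If $|v|\leq H$, then $v$ represents such a point. Conversely, suppose there is
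    such a point. Then some $v'\in\Z^3$ has $|v'|\leq H$ and $\bar v'=gw$ for an
    integer $g\geq1$. If $g=1$, then $|v|\leq|v'|\leq H$. If $g\geq2$, then
    $|w|\leq H/2$, and
    \[
        |v|^2\leq |w|^2+\tfrac14|u|^2\leq\tfrac12H^2 . \qedhere
    \]
\end{proof}

\begin{prop}\label{prop:degree}
    As $H\to\infty$, uniformly for $p\in Q(H)$,
    \[
        \deg_{Q(H)}(p)=\frac3\pi\left(\rho-\frac{\rho^3}{12}\right)H^3+o(H^3),
        \qquad\text{where }\rho=\frac{h(p)}{H}.
    \]
\end{prop}

\begin{proof}
    Slicing $K$ perpendicular to $u$, we find
    \[
        \vol(K)=\int_{-|u|/2}^{|u|/2}\pi(H^2-t^2)\,\mathrm{d}t
        =\pi\left(\rho-\frac{\rho^3}{12}\right)H^3 .
    \]
    For a prime $\ell$, we have $\bar v\in\ell\Gamma$ if and only if $v$ lies in
    $\Z u+\ell\Z^3$, which has index $\ell^2$ in $\Z^3$. Fix an integer $R\geq2$,
    and let $S$ be the set of $v\in K\cap\Z^3$ such that $\bar v\notin\ell\Gamma$
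    for all primes $\ell\leq R$. We apply Lemma~\ref{lem:convex} with $N$ the
    product of these primes. By the Chinese remainder theorem,
    \begin{equation}\label{eqn:sieve}
        |S|=\vol(K)\prod_{\ell\leq R}(1-\ell^{-2})+O_R(H^2),
    \end{equation}
    and the implied constant does not depend on $p$.

    The set $S$ contains all the vectors counted in Lemma~\ref{lem:lifts}. Let $v$
    be any other element of $S$. Then $\bar v\neq0$, so $\bar v=gw$ with $w$
    primitive, $g>R$ and $|w|\leq H/g$. A nonzero element $\bar x$ of $\Gamma$ has
    length $|u\times x|/|u|\geq1/H$, so $g\leq H^2$. The projection is injective
    on $K\cap\Z^3$, and $\Gamma$ has covolume at least $1/H$. Hence, by
    Lemma~\ref{lem:planar}, the number of such $v$ is at most
    \begin{equation}\label{eqn:tail}
        \sum_{R<g\leq H^2}\left(2+\frac{4\pi H^3}{g^2}\right)
        \leq 2H^2+\frac{4\pi H^3}{R}.
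    \end{equation}

    The product in~\eqref{eqn:sieve} is $6/\pi^2+O(1/R)$. Combining
    Lemma~\ref{lem:lifts} with~\eqref{eqn:sieve} and~\eqref{eqn:tail} gives
    \[
        2\deg_{Q(H)}(p)=\frac{6}{\pi^2}\vol(K)+O(H^3/R)+O_R(H^2).
    \]
    Since $R$ is arbitrary, the proposition follows.
\end{proof}

\begin{cor}\label{cor:profile}
    As $n\to\infty$, uniformly for $1\leq i\leq n$,
    \[
        \deg_{Q_n}(q_i)=4\lambda\left(x^{1/3}-\frac{x}{12}\right)n+o(n),
        \qquad\text{where }x=\frac in .
    \]
\end{cor}

\begin{proof}
    Let $H=h(q_n)$. Then $Q_n$ is contained in $Q(H)$ and contains all points of
    height less than $H$. By Lemma~\ref{lem:size}, the two sets differ by $O(H^2)$
    points, and $n=\kappa H^3+O(H^2)$. Deleting a point changes the degree of any
    other point by at most one, so Proposition~\ref{prop:degree} also holds for
    degrees in $Q_n$.

    In the same way $i=\kappa\,h(q_i)^3+O(H^2)$. Thus $\rho=h(q_i)/H$ satisfies
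    $\rho^3=x+O(1/H)$, and $\rho=x^{1/3}+o(1)$ uniformly. Finally,
    $3/(\pi\kappa)=9\zeta(3)/(2\pi^2)=4\lambda$.
\end{proof}

\section{Counting topes}\label{sec:counting}

Equation~\eqref{eqn:tope-sum} involves the number of topes and the total number
of their sides. Both can be read from Corollary~\ref{cor:profile}: the first from
the degree of the last point, and the second from the average degree.

\begin{prop}\label{prop:topes}
    We have
    \[
        |\topes(Q_n)|=\Bigl(\frac{11\lambda}{6}+o(1)\Bigr)n^2, \qquad
        \sum_{\tau\in\topes(Q_n)}\sigma(\tau)=\Bigl(\frac{17\lambda}{3}+o(1)\Bigr)n^2 .
    \]
\end{prop}

\begin{proof}
    Corollary~\ref{cor:profile} with $x=1$ gives
    $\deg_{Q_i}(q_i)=(11\lambda/3+o(1))\,i$ as $i\to\infty$. Summing over
    $i\leq n$ and applying Lemma~\ref{lem:insertion} proves the first formula.
    Next, Corollary~\ref{cor:profile} gives
    \[
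        \frac{s(Q_n)}{n^2}\longrightarrow
        4\lambda\int_0^1\left(x^{1/3}-\frac x{12}\right)\mathrm{d}x
        =4\lambda\left(\frac34-\frac1{24}\right)=\frac{17\lambda}{6}.
    \]
    The second formula now follows from~\eqref{eqn:flags}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The bound on collinear points follows from Lemma~\ref{lem:size}, because
    $h(q_n)=O(n^{1/3})$. The formulas for $f$ and $s$ are in
    Proposition~\ref{prop:topes}. Substituting them into~\eqref{eqn:tope-sum}, we
    get
    \[
        c(Q_n)=\left(\frac{17\lambda}{6}-\frac{11\lambda}{6}+o(1)\right)n^2
        =(\lambda+o(1))\,n^2 .
    \]
    The function $x^{1/3}-x/12$ is increasing on $[0,1]$, so the statement on
    degrees follows from Corollary~\ref{cor:profile}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Erdos}]
    Choose a rational line that misses $Q_n$ and send it to infinity by a rational
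    projective transformation. This places $Q_n$ in $\Q^2$ and preserves
    collinearity. Let $n-k$ be the largest number of collinear points. By
    Theorem~\ref{thm:main}, we have $k=n-O(n^{2/3})$ and
    $c(Q_n)=(\lambda+o(1))kn$. Since $\lambda<0.138<1/6$, the corollary follows.
\end{proof}

\begin{remark}
    The upper bound on $c(Q_n)$ can be checked independently. A line spanned by
    $Q(H)$ determines a saturated sublattice of $\Z^3$ of rank $2$. This sublattice
    has at least four reduced bases $(\pm u,\pm v)$, which satisfy
    \[
        |u|\leq|v|\leq H, \qquad 2\,|u\cdot v|\leq|u|^2 .
    \]
    These inequalities define a region of volume
    $H^6\int_0^1 4\pi\rho^2\cdot\pi\rho(1-\rho^2)\,\mathrm{d}\rho=\pi^2H^6/3$. The
    vectors $u$ and $v$ are independent modulo every prime $\ell$, a condition of
    density $(1-\ell^{-2})(1-\ell^{-3})$. Sieving by more and more primes gives
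    \[
        c(Q(H))\leq\frac{(1+o(1))\,\pi^2H^6}{12\,\zeta(2)\zeta(3)}
        =(\lambda+o(1))(\kappa H^3)^2 .
    \]
\end{remark}

\subsection{Examples}

The set $Q_9=Q(\sqrt2)$ is the projectivized root system of type $\mathsf{B}_3$.
It has $c=13$, $s=36$ and $f=24$. The set $Q_{13}=Q(\sqrt3)$ consists of the
points with coordinates in $\{-1,0,1\}$. It spans twelve lines with two points,
four with three points, and nine with four points, so $c=25$, $s=72$ and $f=48$.
In both cases equality holds in~\eqref{eqn:Melchior}, so every tope is a
triangle. By Proposition~\ref{prop:topes}, this does not persist for large $n$.

\subsection{The range in which the bound holds}

For comparison we record the lower bounds. The argument is essentially that of
de Zeeuw~\cite{deZeeuw}. It uses Langer's
inequality~\cite[Prop.~11.3.1]{Langer}, which states that $s(P)\geq n(n+3)/3$
whenever at most $2n/3$ of the $n$ points of $P$ are collinear.

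\begin{prop}\label{prop:range}
    Let $P\subset\PP^2(\R)$ have $n\geq3$ points, at most $n-k$ of them collinear,
    where $k\geq1$. Then $c(P)>kn/9$. If $k\leq2n/3$, then $c(P)>kn/6$.
\end{prop}

\begin{proof}
    Let $m\leq n-k$ be the largest number of collinear points. Suppose first that
    $m\geq n/3$. List $m$ collinear points first in Lemma~\ref{lem:insertion}.
    Every later point has $d_i\geq m$, so $f(P)\geq m(n-m)\geq kn/3$.
    By~\eqref{eqn:Melchior}, we get $c(P)>kn/6$. If $m<n/3$, then Langer's
    inequality and~\eqref{eqn:Melchior} give $c(P)>n^2/9$, which implies both
    claims.
\end{proof}

\section{Infinite sequences of points}\label{sec:sequences}

We prove Theorem~\ref{thm:sequence} in two steps. If the degrees $d_n$ stay
small, then so does $f$, and this forces a vector field of low degree tangent to
the dual lines. The same vector field must then be tangent to all later lines.
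Arguments of this type are familiar from the theory of free arrangements. The
closest results we know are those of Abe~\cite{Abe} and of Abe, Dimca and
Sticlaru~\cite{ADS} on adding one line to an arrangement.

A \emph{vector field of degree $r$} is a derivation
$\theta=\theta_x\partial_x+\theta_y\partial_y+\theta_z\partial_z$ of $\C[x,y,z]$
whose coefficients are homogeneous of degree $r$. It is \emph{tangent} to the
line $\alpha=0$ if $\alpha$ divides $\theta(\alpha)$. It is \emph{trivial} if it
is a polynomial multiple of $x\partial_x+y\partial_y+z\partial_z$.

\subsection{Existence of a vector field}

We need the following bound of du Plessis and Wall.

\begin{thm}[{\cite[Thm.~3.2]{dPW}}]\label{thm:dPW}
    Let $F=0$ be a reduced curve of degree $n$ in $\PP^2(\C)$ with total Tjurina
    number $\tj(F)$. Let $r$ be the least degree of a nonzero vector field
    $\theta$ with $\theta(F)=0$. Then
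    \[
        \tj(F)\leq(n-1)(n-r-1)+r^2 .
    \]
    If $2r\geq n$, then the right side can be decreased by $\binom{2r-n+2}{2}$.
\end{thm}

\begin{lem}\label{lem:existence}
    Let $P\subset\PP^2(\C)$ be a noncollinear set of $n$ points such that
    $f(P)-n<(n-1)^2/4$. Then some nontrivial vector field of degree $r<(n-1)/2$ is
    tangent to all the lines dual to $P$.
\end{lem}

\begin{proof}
    Let $F=\alpha_1\cdots\alpha_n$ be the product of the dual linear forms. A
    spanned line $L$ with $m_L$ points of $P$ gives a singular point of $F=0$ with
    Tjurina number $(m_L-1)^2$. Since $\sum_L m_L(m_L-1)=n(n-1)$ and
    $\sum_L(m_L-1)=f(P)-1$, we have
    \[
        \tj(F)=(n-1)^2-(f(P)-n).
    \]
    Let $r$ and $\theta$ be as in Theorem~\ref{thm:dPW}, and set $j=2r-n+1$. If
    $j\geq0$, then that theorem gives
    \[
        f(P)-n\geq r(n-1-r)+\binom{j+1}{2}
        =\frac{(n-1)^2-j^2}{4}+\binom{j+1}{2}\geq\frac{(n-1)^2}{4},
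    \]
    contrary to the hypothesis. So $r<(n-1)/2$.

    Reducing $\theta(F)=0$ modulo $\alpha_i$ shows that $\alpha_i$ divides
    $\theta(\alpha_i)$. A nonzero trivial vector field sends $F$ to a nonzero
    multiple of $F$, so $\theta$ is nontrivial.
\end{proof}

\subsection{Adding lines}

The next lemma is due to Terao; see~\cite[Ch.~4]{OT}. We include a short proof.

\begin{lem}\label{lem:Terao}
    Let $\theta$ be a vector field of degree $r$ tangent to $m$ distinct lines.
    Suppose another line $L$ meets their union in exactly $d$ points. If $r<m-d$,
    then $\theta$ is tangent to $L$.
\end{lem}

\begin{proof}
    Choose coordinates so that $L$ is $y=0$. Consider a point of $L$ lying on
    $e\geq1$ of the given lines. We may take it to be $(0:0:1)$, so that these
    lines are $x=t_iy$ for distinct $t_1,\dots,t_e$. Since $\theta_x-t_i\theta_y$
    vanishes on $x=t_iy$, so does $y\theta_x-x\theta_y$. Hence
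    $\prod_i(x-t_iy)$ divides $y\theta_x-x\theta_y$. Setting $y=0$, we see that
    $x^{e-1}$ divides $\theta_y(x,0,z)$.

    Thus the restriction of $\theta(y)$ to $L$ vanishes to order at least $e-1$ at
    this point. Summing over the $d$ points, this binary form of degree $r$ has at
    least $m-d$ zeros, counted with multiplicity. So it is zero.
\end{proof}

\begin{lem}\label{lem:pencil}
    If a nontrivial vector field is tangent to every member of an infinite family
    of lines, then all but finitely many of these lines are concurrent.
\end{lem}

\begin{proof}
    Let $\omega=(x,y,z)\times(\theta_x,\theta_y,\theta_z)$, which is nonzero
    because $\theta$ is nontrivial. Write $\omega=G\omega'$, where $G$ is a form
    and the entries of $\omega'$ have no common factor. Then $\omega'$ has finitely
    many zeros in $\PP^2(\C)$. Discard the finitely many lines contained in $G=0$.

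    Consider a remaining line $a\cdot(x,y,z)=0$. Along it, both $(x,y,z)$ and
    $(\theta_x,\theta_y,\theta_z)$ have zero dot product with $a$. So
    $a\times\omega$ vanishes on the line, and therefore so does $a\times\omega'$.
    At the intersection of two remaining lines, $\omega'$ is thus parallel to two
    independent vectors, so it vanishes.

    Hence the remaining lines have only finitely many points of intersection, and
    infinitely many of the lines pass through one of these points. A remaining line
    missing that point would give infinitely many points of intersection.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sequence}}

Let $P_n=\{p_1,\dots,p_n\}$. Suppose $d_n\leq n/2$ for all $n>n_0$. We may assume
that the points are not all collinear. Set
\[
    e_n=f(P_n)-n-\frac{(n-1)^2}{4}.
\]
By Lemma~\ref{lem:insertion}, for $n>n_0$ we have
\[
    e_n-e_{n-1}=d_n-1-\frac{2n-3}{4}\leq-\frac14 .
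\]
So there is an $n\geq n_0$ such that $e_n<0$ and $P_n$ is not collinear.
Lemma~\ref{lem:existence} provides a nontrivial vector field $\theta$ of degree
$r<(n-1)/2$ that is tangent to the lines dual to $P_n$.

Suppose $\theta$ is tangent to the lines dual to $P_m$ for some $m\geq n$. The
line dual to $p_{m+1}$ meets them in $d_{m+1}\leq(m+1)/2$ points, and
$m-d_{m+1}\geq(m-1)/2>r$. By Lemma~\ref{lem:Terao}, the field $\theta$ is tangent
to this line too. By induction it is tangent to all the dual lines, and
Lemma~\ref{lem:pencil} shows that all but finitely many of the points are
collinear. \hfill$\square$

\begin{remark}
    The bound $n/2$ in Theorem~\ref{thm:sequence} cannot be replaced by $n/2+1$.
    Points placed alternately on two lines, away from their intersection, have
    $d_n=\lfloor n/2\rfloor+1$ for all $n\geq3$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
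    Let $\beta=\lim d_n/n$. Theorem~\ref{thm:sequence} gives $\beta\geq1/2$, and
    Lemma~\ref{lem:insertion} gives $f(P_n)=(\beta/2+o(1))n^2$. The bound on
    $c(P_n)$ follows from~\eqref{eqn:Melchior}.
\end{proof}

\end{document}
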